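\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\dist}{\operatorname{dist}}
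\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

\begin{document}

\title{Dragon curves in the set of all Littlewood roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michelen and Yakir showed that the roots of those $\pm1$ power series which share a long prefix form small dragon curves. We remove the restriction to a common prefix: outside a small exceptional set, the set of \emph{all} Littlewood roots is asymptotically similar to a dragon curve. Exceptions do occur, but almost surely no non-real root of a random series is one. There is a transition at $|z|=2^{-1/2}$. Inside this circle a typical non-real root belongs to just one series, up to sign. Outside it the non-real roots have an absolutely continuous distribution. We also find the local Hausdorff dimension of the root set at every non-real point, and its scaling limit around a random non-real root.
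\end{abstract}

\maketitle

\noindent
Write $\cL_n$ for the set of \textbf{Littlewood polynomials} of degree $n$ and $\cL_\infty$ for the set of \textbf{Littlewood series}; in both cases every coefficient is $+1$ or $-1$. With $\D$ the open unit disk, put
\[
\cZ_n=\big\{\alpha\in\D \,:\, f(\alpha)=0 \text{ for some } f\in\cL_n\big\}\,,\qquad n\in\N\cup\{\infty\}\,.
\]
The set $\cZ_\infty$ lies in $\{\frac12\le |z|<1\}$ and is the closure in $\D$ of $\bigcup_{n<\infty}\cZ_n$. Pictures suggest that near a point $\alpha$ it looks like a certain self-similar set depending on $\alpha$. Baez, Christensen and Derbyshire~\cite{BCD} asked for a precise statement and a proof.

Michelen and Yakir~\cite{MY} gave one for a part of the picture. They fix the first $n+1$ coefficients of a series, let the others vary, and identify the shape of the resulting cluster of roots. The full picture is a superposition of the clusters of all $2^{n+1}$ prefixes, and their theorems do not say whether the other clusters fall on top of the given one and destroy its shape. Here we answer that question, and so obtain the similarity for $\cZ_\infty$ itself.

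\subsection*{Dragon curves}
The \textbf{dragon curve} of $\alpha\in\D\setminus\{0\}$ and its similarity dimension are
\[
D_\alpha=\{f(\alpha)\,:\,f\in\cL_\infty\}\,,\qquad s(\alpha)=\frac{\log 2}{\log(1/|\alpha|)}\,.
\]
Thus $s(\alpha)<2$ exactly when $|\alpha|<2^{-1/2}$. As $f$ and $-f$ have the same roots, we will also use
\[
\cL_\infty^+=\{f\in\cL_\infty \,:\, f(0)=1\}\,,\qquad D_\alpha^+=\{f(\alpha)\,:\,f\in\cL^+_\infty\}=1+\alpha D_\alpha\,.
\]
This similar copy of the dragon contains $0$ if and only if $\alpha\in\cZ_\infty$.

Let $T_{n,\xi}(z)=(z-\xi)/\xi^{n+1}$. Suppose that $\alpha$ is a simple root of $P\in\cL_\infty$, and let $\alpha_n$ be the nearby root of the degree $n$ prefix $P_n$. The main result of~\cite{MY} says that $T_{n,\alpha_n}$ maps the roots near $\alpha$ of the extensions of $P_n$ to a set which converges to $P'(\alpha)^{-1}D_\alpha$.

\subsection*{Main deterministic theorem}
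Let $\varphi=(1+\sqrt5)/2$, and let $F(z)=\sum_{k\ge0}\eps_kz^k$ be the random series with independent uniform signs.

\begin{theorem}\label{thm:main}
There is a set $\cE\subset\D$ such that for every $\alpha\in\cZ_\infty\setminus\cE$ and some $c=c(\alpha)\neq0$,
\begin{equation}\label{eq:similar}
\dist\big(\alpha+w,\cZ_\infty\big)=\dist\big(w,\,cD_\alpha^+\big)+o(|w|)\qquad\text{as } w\to0\,.
\end{equation}
More precisely, for such $\alpha$ the following holds.
\begin{enumerate}[\upshape(i)]
\item If $|\alpha|<2^{-1/2}$, then exactly one $P\in\cL_\infty^+$ vanishes at $\alpha$, the root is simple, and $c=-1/P'(\alpha)$.
\item If $|\alpha|\ge2^{-1/2}$, then both distances in~\eqref{eq:similar} are $o(|w|)$.
\end{enumerate}
The set $\cE$ has zero area, almost surely it contains no non-real root of $F$, and for $\frac12<r<2^{-1/2}$
\begin{equation}\label{eq:exceptional}
\dimH\big(\cE\cap\{|z|\le r\}\big)\le\max\big\{1,\ s(r)\log_2\varphi,\ 2s(r)-2\big\}<s(r)\,.
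\end{equation}
\end{theorem}

\noindent
Relation~\eqref{eq:similar} says that the two sets become indistinguishable under magnification, along all scales. In case (ii) both fill out the plane. For $r\ge0.637$ the maximum in~\eqref{eq:exceptional} equals $2s(r)-2$, the dimension expected of the intersection of two planar sets of dimension $s(r)$ in general position. We do not know whether this bound is attained.

An exceptional set cannot be avoided. At a real $\alpha\in(2^{-1/4},1)$ the dragon lies on a line, whereas $\alpha$ is an interior point of $\cZ_\infty$ by a theorem of Bousch~\cite{Bousch}. Claim~\ref{claim:example} shows that~\eqref{eq:similar} also fails at $\alpha=i/\sqrt2$, although no Littlewood series has a multiple root there.

\subsection*{The random model}
Let $\mu(A)$ be the expected number of roots of $F$ in $A\subset\D$. By Hurwitz's theorem, $\mu$ is the limit of the normalized heat maps of the roots of $\cL_n$, and its support is $\cZ_\infty$.

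\begin{theorem}\label{thm:measure}
The measure $\mu$ is singular with respect to area on $\{|z|<2^{-1/2}\}$, and is absolutely continuous on $\{2^{-1/2}\le|z|<1\}\setminus\R$. For every $\alpha\in\cZ_\infty\setminus\R$,
\[
\lim_{t\to0}\dimH\big(\cZ_\infty\cap\D(\alpha,t)\big)=\min\{2,s(\alpha)\}\,.
\]
\end{theorem}

\noindent
In particular, near any non-real root of modulus less than $2^{-1/2}$, the set $\cE$ has smaller dimension than $\cZ_\infty$.

\subsection*{Point process convergence}
Let $\eta=(\eta_i)_{i\ge1}$ be independent uniform signs, independent of $F$. The sets
\[
D_{\alpha,m}(\eta)=\alpha^{-m}D_\alpha+\sum_{i=1}^m\eta_i\alpha^{-i}\,,\qquad m\ge0\,,
\]
increase with $m$, and their union is an unbounded dragon. For a root $\alpha$ of $F$ define
\[
\widehat{\mathcal D}_\alpha=
\begin{cases}
F'(\alpha)^{-1}\,\overline{\bigcup_m D_{\alpha,m}(\eta)} & \text{if } |\alpha|<2^{-1/2},\\
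\C & \text{otherwise.}
\end{cases}
\]
Let $\CL(\C)$ be the space of non-empty closed subsets of $\C$ with the Fell topology, in which $A_n\to A$ means that $\dist(\cdot,A_n)\to\dist(\cdot,A)$ pointwise. Write $F_n$ for the degree $n$ prefix of $F$, and $\cZ(g)$ for the roots of $g$ in $\D$. The following is the counterpart of~\cite[Theorem~3]{MY} in which the extensions of $F_n$ are replaced by all Littlewood series, or by all Littlewood polynomials of a large degree.

\begin{theorem}\label{thm:process}
Let $N=N(n)\in\N\cup\{\infty\}$ satisfy $N-n\to\infty$. Then
\[
\Big\{\big(\alpha,\overline{T_{n,\alpha}(\cZ_N)}\big):\alpha\in\cZ(F_n)\setminus\R\Big\}\xrightarrow{n\to\infty}\Big\{\big(\alpha,\widehat{\mathcal D}_\alpha\big):\alpha\in\cZ(F)\setminus\R\Big\}
\]
in distribution, as point processes on $(\D\setminus\R)\times\CL(\C)$ with the vague topology.
\end{theorem}

\noindent
When $|\alpha|<2^{-1/2}$ the limit is almost surely a locally finite union of dragons; see the remark ending Section~\ref{sec:process}. So $2^{-1/2}$ is exactly the radius at which the dragons stop being visible around a typical root. We do not prove that a typical root beyond this radius is an interior point of $\cZ_\infty$.

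\subsection*{More related works}
Asymptotic similarity between a parameter set and a dynamical set goes back to Tan Lei~\cite{Tan}. For zero sets of power series with restricted coefficients, Solomyak~\cite{Solomyak} proved it at certain algebraic ``landmark'' points, where a unique series vanishes; see also Calegari, Koch and Walker~\cite{CKW}. Lemma~\ref{lemma:unique} below rests on the same principle, and our main task is to show that uniqueness is typical. For recent work on the interior and boundary of the larger set defined by the coefficients $\{-1,0,1\}$, see Kewarth~\cite{Kewarth}.

We rely on the theory of self-similar measures with overlaps developed by Hochman~\cite{Hochman} and Shmerkin~\cite{Shmerkin19}. Specifically, we use the planar $L^q$ theorems of Corso and Shmerkin~\cite{CS} and a Fourier decay theorem of Shmerkin and Solomyak~\cite{SS}. These concern a fixed parameter $\alpha$, while a root moves with the series. We get around this by working on one range of scales at a time: once $n$ coefficients are known, the root is very nearly an affine function of the next $n/2$. A common root of two series then corresponds to a point in the intersection of two similar copies of one dragon. We have no control over the ratio of the two copies, so the key estimate (Lemma~\ref{lemma:two}) has to cover all ratios other than $\pm\alpha^j$.

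From~\cite{MY} we use that $F$ almost surely has only simple roots, and that the number of roots of a Littlewood series in a compact subset of $\D$ is uniformly bounded.

\subsubsection*{Notation}
The open disk of center $z$ and radius $t$ is $\D(z,t)$. For a power series $f$, let $[f]_n$ be the sum of its terms of degree less than $n$, so that $F_n=[F]_{n+1}$. Let $\cB_n$ be the set of polynomials of degree less than $n$ with coefficients in $\{-1,0,1\}$, and let $\|h\|_0$ be the number of non-zero coefficients of $h$. The law of $F(\alpha)$, for a fixed $\alpha$, is $\nu_\alpha$. We regard $\P$ as a measure on $\cL_\infty$, which is compact under coefficientwise convergence. Constants $C$ may depend on the data fixed in an argument, but never on $n$.

\section{Local similarity to dragon curves}\label{sec:local}
\noindent
We begin with a quantitative form of the linearization used in~\cite{MY}.

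\begin{lemma}\label{lemma:branch}
Let $\alpha$ be a simple root of $P\in\cL_\infty$, let $B$ be a small enough closed disk with $\alpha$ in its interior, and let $k$ be large enough. Denote by $\cU$ the set of power series $f$ with coefficients in $[-1,1]$ and $[f]_k=[P]_k$. Then each $f\in\cU$ has exactly one root $\beta(f)$ in $B$, and $C^{-1}\le|f'|\le C$ on $B$. If $f,g\in\cU$ satisfy $[f]_n=[g]_n$ with $n\ge1$, and $\xi=\beta(f)$, then
\begin{gather}
|\beta(g)-\xi|\le C|g(\xi)|\,,\qquad |g(\xi)|\le C|\xi|^n\,,\label{eq:close}\\
\Big|\beta(g)-\xi+\frac{g(\xi)}{f'(\xi)}\Big|\le Cn|\xi|^n|g(\xi)|\,.\label{eq:newton}
\end{gather}
\end{lemma}
\begin{proof}
Choose $B$ and then $k$ so that every $f\in\cU$ satisfies $|f'-P'(\alpha)|\le\frac12|P'(\alpha)|$ on $B$ and $|f-P|<|P|$ on $\partial B$. Then $|f(z)-f(w)|\ge\frac12|P'(\alpha)||z-w|$ on $B$, and Rouch\'e's theorem provides the root. Since $g(\xi)=(g-f)(\xi)$, we get~\eqref{eq:close}. For~\eqref{eq:newton}, insert $g'(\xi)=f'(\xi)+O(n|\xi|^n)$ into
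\[
0=g(\xi)+(\beta(g)-\xi)g'(\xi)+O(|\beta(g)-\xi|^2)\,.\qedhere
\]
\end{proof}

\noindent
We call $\beta:\cU\to B$ a \textbf{branch} if $B$ has rational center and radius, and we then write $\Omega=\cU\cap\cL_\infty$. There are countably many branches. Each simple root of each Littlewood series lies on a branch with $B$ as small as we wish.

\begin{lemma}\label{lemma:unique}
Suppose that $P$ is the only member of $\cL_\infty^+$ vanishing at $\alpha$, and that $P'(\alpha)\ne0$. Then~\eqref{eq:similar} holds with $c=-1/P'(\alpha)$.
\end{lemma}
\begin{proof}
If $g_j\in\cL^+_\infty$ and $g_j(\alpha)\to0$, then $g_j\to P$ by compactness. By~\eqref{eq:newton},
\[
\beta(g_j)-\alpha=(1+o(1))\,c\,g_j(\alpha)\,.
\]
This applies in particular when $g_j$ has a root $z_j\to\alpha$, and in that case $z_j=\beta(g_j)$ for large $j$. Hence a point $x\to0$ of either of the sets $\cZ_\infty-\alpha$ and $cD^+_\alpha$ is within $o(|x|)$ of the other set. Both sets contain $0$, so their nearest points to $w$ have modulus at most $2|w|$, and~\eqref{eq:similar} follows.
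\end{proof}

\begin{lemma}\label{lemma:density}
For all $\alpha\in\cZ_\infty$ outside a set of zero area, $\dist(\alpha+w,\cZ_\infty)$ and $\dist(w,D^+_\alpha)$ are $o(|w|)$.
\end{lemma}
\begin{proof}
For $m\ge1$ and a closed rational disk $V\not\ni0$, let $A_{m,V}$ be the set of $z\in\D$ at which some $f\in\cL_\infty^+$ has a root of multiplicity $m$ with $f^{(m)}(z)/m!\in V$. These countably many sets are closed in $\D$. Discard, for each of them, those of its points which are not Lebesgue density points.

Let $\alpha\in\cZ_\infty$ be a remaining point, say a root of multiplicity $m$ of $P\in\cL^+_\infty$. Put $a=P^{(m)}(\alpha)/m!$, let $0<\delta<1$, and choose $V$ with $a\in V\subset\D(a,\delta|a|)$. As $\alpha$ is a density point, $\dist(\alpha+w,A_{m,V})=o(|w|)$, which proves the first assertion. For the second, solve $av^m=w$ and take $z=\alpha-v+o(|v|)$ in $A_{m,V}$. The corresponding $f$ satisfies
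\[
f(\alpha)=\frac{f^{(m)}(z)}{m!}(\alpha-z)^m+O(|v|^{m+1})\,,
\]
so $|f(\alpha)-w|\le(\delta+o(1))|w|$. Now let $\delta\to0$.
\end{proof}

\begin{claim}\label{claim:example}
At $\alpha=i/\sqrt2\in\cZ_\infty$, relation~\eqref{eq:similar} fails for every $c\neq0$.
\end{claim}
\begin{proof}
Write $f(z)=u(z^2)+zv(z^2)$ with $u,v\in\cL_\infty$. As $u$ runs over $\cL^+_\infty$, the value $u(-\frac12)$ runs over $[0,2]$, and it vanishes only for $u_0(z)=(1+2z)/(1+z)$. Thus $D^+_\alpha=[0,2]+\alpha[-2,2]$ agrees with a half-plane near $0$. Moreover, the only series in $\cL^+_\infty$ vanishing at $\alpha$ are $P_\pm(z)=(1\pm z)u_0(z^2)$, and both roots are simple.

A series close to $P_\pm$ takes a value at $\alpha$ in the quadrant $Q_\pm=\{\operatorname{Re}z\ge0,\ \pm\operatorname{Im}z\ge0\}$. As in Lemma~\ref{lemma:unique}, a point $x\to0$ of $\cZ_\infty-\alpha$ is therefore within $o(|x|)$ of the union of the two quadrants $-Q_\pm/P_\pm'(\alpha)$. This union contains no half-plane, because $P_+'(\alpha)/P_-'(\alpha)=(1+\alpha)/(1-\alpha)$ is not real.
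\end{proof}

\begin{remark*}
For a single cluster, the simplicity hypothesis of~\cite[Theorem~1]{MY} can be dropped with no exceptions. Let $\alpha$ be a root of $P$ of multiplicity $m$, and put $a=P^{(m)}(\alpha)/m!$, $t_n=P_n(\alpha)/\alpha^{n+1}=O(1)$ and $\omega_n^m=\alpha^{n+1}$. For $G=P_n+z^{n+1}f$, expanding $P$ and $G-P$ separately gives
\[
\alpha^{-n-1}G(\alpha+\omega_nw)=aw^m+t_n+f(\alpha)+o(1)\,,
\]
uniformly in $f\in\cL_\infty$ and locally uniformly in $w$. For large $n$, each $G$ has exactly $m$ roots in a small fixed disk about $\alpha$. By Hurwitz's theorem, the cluster of these roots is, in the coordinate $w$, at Hausdorff distance $o(1)$ from $\{w: aw^m+t_n\in D_\alpha\}$.
\end{remark*}

\section{Generic parameters}\label{sec:generic}
\noindent
This section contains the estimates for a fixed $\alpha$. Call a sequence $(x_n)$, indexed by an infinite set of positive integers, \textbf{negligible} if $|x_n|^{1/n}\to0$. Let
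\[
\cQ_n=\{a\tilde b-\tilde ab\,:\,a,b,\tilde a,\tilde b\in\cB_n\}\supset\cB_n-\cB_n\,.
\]

\begin{definition}\label{def:generic}
A point $\alpha$ with $\frac12\le|\alpha|<1$ is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] No power $\alpha^k$ with $k\ge1$ is real.
\item[(G2)] If $Q_n\in\cQ_n$ and $Q_n(\alpha)$ is negligible, then so is $Q_n^{(i)}(\alpha)$ for every $i\ge1$.
\item[(G3)] For some $\delta>0$ and all large $n$, every $h\in\cB_n$ with $h(0)\ne0$ and $\|h\|_0\le\delta n$ has $|h(\alpha)|>|\alpha|^{n/2}$.
\item[(G4)] For every $k\ge1$ there is $\gamma>0$ with $|\widehat{\nu_{\alpha^k}}(\xi)|=O(|\xi|^{-\gamma})$ as $\xi\to\infty$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:generic}
The points of $\{\frac12\le|z|<1\}$ which satisfy \textup{(G1)} but are not generic form a set of Hausdorff dimension zero.
\end{lemma}
\begin{proof}
By~\cite[Theorem~D(i)]{SS}, the Fourier transform of $\nu_\lambda$ has power decay for all $\lambda\in\D\setminus\R$ outside a set of dimension zero. This takes care of (G4).

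Suppose (G2) fails, and let $i$ be the least order at which it fails for the sequence $Q_n$. Along a subsequence, $Q_n^{(i-1)}(\alpha)/Q_n^{(i)}(\alpha)$ is negligible. A non-constant polynomial $p$ has a root within $\deg(p)\,|p(\alpha)/p'(\alpha)|$ of $\alpha$. So for every $R$ and infinitely many $n$, the point $\alpha$ is within $e^{-Rn}$ of a root of a non-zero derivative (of order $\ge0$) of a member of $\cQ_n$. There are at most $4n^281^n$ such roots. Hence these $\alpha$ form a set of dimension at most $(\log81)/R$, for every $R$.

For (G3), fix $r<1$ and let $h\in\cB_n$ with $h(0)\ne0$. By Jensen's formula, $h$ has at most $k=k(r)$ roots in the disk of radius $(1+r)/2$. Dividing by their Blaschke product and applying Harnack's inequality, we find that $|h(z)|\ge C^{-1}\min\{1,\dist(z,\cZ(h))\}^k$ for $|z|\le r$. The number of $h\in\cB_n$ with $\|h\|_0\le\delta n$ is at most $e^{\omega(\delta)n}$, where $\omega(\delta)\to0$ as $\delta\to0$. So if $|\alpha|\le r$ and (G3) fails, then for every $\delta$ and infinitely many $n$ the point $\alpha$ is within $Cr^{n/(2k)}$ of one of $ne^{\omega(\delta)n}$ given points. Letting $\delta\to0$ again gives dimension zero.
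\end{proof}

\begin{claim}\label{claim:separation}
If $\alpha$ is generic, then $|h(\alpha)|\ge e^{-Cn}$ for all $n$ and all non-zero $h\in\cB_n-\cB_n$.
\end{claim}
\begin{proof}
Otherwise there are non-zero $h_n\in\cB_n-\cB_n$ with $h_n(\alpha)$ negligible. After dividing by powers of $z$, we may assume $h_n(0)\ne0$. A subsequence converges to a non-zero analytic function in $\D$. By (G2) it vanishes to infinite order at $\alpha$, which is absurd.
\end{proof}

We now state the results that we need from~\cite{CS}. Let $\lambda\in\D$ have no real positive power, and let $X_0,X_1,\ldots$ be i.i.d.\ random variables taking finitely many complex values, with probabilities $p_i$. Let $\nu$ and $\nu^{[n]}$ be the laws of $\sum_{k\ge0}X_k\lambda^k$ and $\sum_{k<n}X_k\lambda^k$. We say that $\nu$ is \emph{exponentially separated} if, for all $n$, distinct values of $(X_0,\ldots,X_{n-1})$ give sums at distance at least $e^{-Cn}$. For $q>1$ and a measure $\theta$, put $S_m(\theta)=\sum_I\theta(I)^q$, the sum being over dyadic squares of side $2^{-m}$, and
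\[
\dim_q\theta=\liminf_{m\to\infty}\frac{-\log_2S_m(\theta)}{(q-1)m}\,.
\]
For $\theta=\nu$ this is a limit~\cite{PS}. By convexity, $S_m(\theta*\theta')\le CS_m(\theta)$ for every probability measure $\theta'$.

\begin{fact}[Corso--Shmerkin]\label{fact:CS}
Let $q>1$ and $\tau=(q-1)\dim_q\nu$.
\begin{enumerate}[\upshape(a)]
\item Suppose $\nu$ is exponentially separated, and let $d=\log(\sum_ip_i^q)/((q-1)\log|\lambda|)$. Then $\dim_q\nu=\min\{2,d\}$, and $\dim_q\pi\nu=\min\{1,d\}$ for every orthogonal projection $\pi$ onto a line.
\item Suppose that $\dim_q\nu<2$ and $\dim_q\pi\nu=1$ for every such $\pi$. Then for each $\sigma>0$ there is $\delta>0$ such that, for all large $m$ and all probability measures $\theta$ on $[0,1)^2$,
\[
S_m(\theta)\le2^{-\sigma m}\quad\Longrightarrow\quad S_m(\theta*\nu)\le2^{-(\tau+\delta)m}\,.
\]
\end{enumerate}
\end{fact}

\noindent
Part (a) is~\cite[Corollary~1.12]{CS}. Part (b) is the smoothening theorem~\cite[Theorem~3.7]{CS} for the model formed by the rotations of $\nu$; our hypothesis makes this model $q$-unsaturated on lines. No separation is required in (b).

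\begin{lemma}\label{lemma:frostman}
Let $M_n(t)=\sup_x\nu^{[n]}(\D(x,t))$ and $0<\vartheta<1$. Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $\nu$ is exponentially separated and $\max_ip_i\le\vartheta$;
\item $\dim_q\pi\nu=1$ for all $q$ and $\pi$, and $M_n(e^{-Rn})\le C\vartheta^n$ for some $R$ and infinitely many $n$.
\end{enumerate}
Then $M_n(|\lambda|^n)\le\max\{\vartheta,|\lambda|^2\}^ne^{o(n)}$ as $n\to\infty$, and the same bound holds for $\sup_x\nu(\D(x,|\lambda|^n))$.
\end{lemma}
\begin{proof}
Let $m=m(n)$ be the least integer with $2^{-m}\le\frac12|\lambda|^n$. Both quantities are at most $CS_m(\nu)^{1/q}$. Letting $q\to\infty$, we see that it suffices to prove
\[
\dim_q\nu\ge\min\{2,\log\vartheta/\log|\lambda|\}\qquad\text{for all } q>1\,.
\]
Under (a) this follows from Fact~\ref{fact:CS}(a). Under (b) we may assume $\dim_q\nu<2$, and we follow the proof of~\cite[Proposition~5.2]{Shmerkin19}.

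Let $n$ run through the given sequence, and fix an integer $L\ge1$ with $2^{-(L+1)m}\le e^{-Rn}$ for all $n$. For a dyadic square $I$ of side $2^{-m}$, obtain $\theta_I$ by conditioning $\nu^{[n]}$ on $I$, applying $z\mapsto\lambda^{-n}z$, and translating into $[0,1)^2$. The measure $\nu$ is the convolution of $\nu^{[n]}$ with a copy of $\nu$ scaled by $\lambda^n$, and the pieces coming from different $I$ have bounded overlap. Therefore $\sum_I\nu^{[n]}(I)^q\le CS_m(\nu)$ and
\begin{equation}\label{eq:split}
2^{-\tau(L+1)m+o(m)}=S_{(L+1)m}(\nu)\le C\sum_I\nu^{[n]}(I)^q\,S_{Lm}(\theta_I*\nu)\,.
\end{equation}
Fix $\sigma>0$ and let $\mathcal I$ be the set of $I$ with $S_{Lm}(\theta_I)>2^{-\sigma Lm}$. By Fact~\ref{fact:CS}(b), the squares outside $\mathcal I$ contribute at most $2^{-\tau m-(\tau+\delta)Lm+o(m)}$ to~\eqref{eq:split}, a vanishing fraction of the left side. For $I\in\mathcal I$ we use $S_{Lm}(\theta_I*\nu)\le2^{-\tau Lm+o(m)}$. It follows that
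\[
2^{-\tau m+o(m)}\le\sum_{I\in\mathcal I}\nu^{[n]}(I)^q\le C2^{\sigma Lm}S_{(L+1)m}(\nu^{[n]})\le C2^{\sigma Lm}\vartheta^{(q-1)n}\,.
\]
Let $n\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{lemma}\label{lemma:one}
Let $\alpha$ be generic.
\begin{enumerate}[\upshape(i)]
\item As $t\to0$ we have $\sup_x\nu_\alpha(\D(x,t))\le t^{\min\{2,s(\alpha)\}-o(1)}$. Also, $\dim_q\pi\nu_\alpha=1$ for all $q$ and $\pi$.
\item For $0<u\le1$, uniformly in $x\in\C$,
\[
\sum_{h\in\cB_n:\ |h(\alpha)-x|<|\alpha|^n}u^{\|h\|_0}\le\max\{1,(1+2u)|\alpha|^2\}^ne^{o(n)}\,.
\]
\item If $|\alpha|>2^{-1/2}$, then $\int_\C|\widehat{\nu_\alpha}(\xi)|^2(1+|\xi|)^{\gamma}\,{\rm d}\xi<\infty$ for some $\gamma>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
All measures in this proof are exponentially separated, by Claim~\ref{claim:separation}. Part (i) follows from Lemma~\ref{lemma:frostman} and Fact~\ref{fact:CS}(a), as $s(\alpha)\ge1$. For (ii), apply Lemma~\ref{lemma:frostman} to the digits $-1,0,1$ with probabilities proportional to $u,1,u$.

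For (iii) we use the splitting of~\cite{Shmerkin14,SS}. Choose $k$ with $2^{1-k}<|\alpha|^{2k}$ and write $\nu_\alpha=\nu_{\alpha^k}*\nu$, where $\nu$ is the law of $\sum_{k\nmid j}\eps_j\alpha^j$. Lemma~\ref{lemma:frostman} with $\lambda=\alpha^k$ gives $\nu(\D(x,t))\le t^{2-o(1)}$. So $\nu$ has finite $(2-\gamma)$-energy for every $\gamma\in(0,2)$, that is, $\int|\widehat\nu(\xi)|^2|\xi|^{-\gamma}\,{\rm d}\xi<\infty$. Combine this with (G4).
\end{proof}

The next lemma bounds the intersection of $D_\alpha$ with $cD_\alpha+x$. Exponential separation may fail here, and the golden ratio accounts for the possible loss. The idea of comparing near-relations of consecutive lengths is due to Shmerkin and Solomyak (see~\cite[Theorem~1.6]{Hochman}), and ratios of power series play a related role in~\cite{RV}.

\begin{lemma}\label{lemma:two}
Let $\alpha$ be generic, and let $c\ne0$ satisfy $c\ne\pm\alpha^j$ for all $j\in\Z$. Then, uniformly in $x\in\C$,
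\[
\#\big\{(f,g)\in\cL_{n-1}^2\,:\,|g(\alpha)-cf(\alpha)-x|<|\alpha|^n\big\}\le\max\{\varphi,4|\alpha|^2\}^ne^{o(n)}\,.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $\sum_k(\tilde\eps_k-c\eps_k)\alpha^k$, where all signs are independent. It has $\nu_\alpha$ as a convolution factor, so $\dim_q\pi\nu=1$ for all $q$ and $\pi$. By Lemma~\ref{lemma:frostman}(b) with $\vartheta=\varphi/4$, it is enough to find $R$ such that the following holds for infinitely many $n$: if $\cC\subset\cL_{n-1}^2$ is a set of pairs whose values $g(\alpha)-cf(\alpha)$ lie in one disk of radius $e^{-Rn}$, then $\#\cC\le C\varphi^n$.

Call $(a,b)\in\cB_n^2$ \emph{reduced} if $(a(0),b(0))\ne(0,0)$, and call $|b(\alpha)-ca(\alpha)|$ its \emph{error}. Distinct members of $\cC$ satisfy
\begin{equation}\label{eq:difference}
(f-\tilde f,\,g-\tilde g)=2z^i(a,b)
\end{equation}
for some $i\ge0$ and a reduced pair $(a,b)$ with error at most $2^ne^{-Rn}$. For each $n$, let $(a_n,b_n)\in\cB_n^2$ be a reduced pair of least error. If these errors are not negligible, then for a suitable $R$ we have $\#\cC\le1$ for infinitely many $n$, and we are done. Assume from now on that they are negligible.

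\medskip\noindent
\underline{Step I:} \emph{All pairs with small error have nearly the same ratio.}
Let $(\tilde a_n,\tilde b_n)\in\cB_n^2$ be any reduced pairs with negligible errors, defined for infinitely many $n$. By Claim~\ref{claim:separation}, for large $n$ the polynomials $a_n$ and $\tilde a_n$ are non-zero, and hence at least $e^{-Cn}$ in modulus at $\alpha$. The value of $a_n\tilde b_n-\tilde a_nb_n$ at $\alpha$ is negligible. By (G2), every Taylor coefficient at $\alpha$ of
\[
\frac{\tilde b_n}{\tilde a_n}-\frac{b_n}{a_n}=\frac{a_n\tilde b_n-\tilde a_nb_n}{a_n\tilde a_n}
\]
is negligible. Taking first $(\tilde a_n,\tilde b_n)=(a_{n-1},b_{n-1})$, we see that the Taylor series of $b_n/a_n$ at $\alpha$ converges coefficientwise to a formal series $\rho$ with constant term $c$. For any other choice, the Taylor series of $\tilde b_n/\tilde a_n$ then converges to the same $\rho$.

Consequently, every subsequential limit $(a,b)$ of $(\tilde a_n,\tilde b_n)$, a pair of power series with coefficients in $\{-1,0,1\}$, satisfies $b=\rho a$ as Taylor series at $\alpha$. Since $(a,b)\ne(0,0)$, we have $a\not\equiv0$. Thus $\rho$ is the Taylor series of the meromorphic function $b/a$ in $\D$. This function does not depend on the sequence, and we denote it by $\rho$ too.

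As $\rho(\alpha)=c$, the function $\rho$ is neither zero nor of the form $\pm z^j$. Its Laurent series at the origin has integer coefficients and leading coefficient $\pm1$, so
\[
\rho(z)=\pm z^j\big(1+\rho_dz^d+O(z^{d+1})\big)\,,\qquad j\in\Z\,,\quad d\ge1\,,\quad\rho_d\in\Z\setminus\{0\}\,.
\]
Put $J=2|j|+d+1$. There is $R$ such that, for all large $n$, every reduced pair in $\cB_n^2$ with error at most $2^ne^{-Rn}$ satisfies
\begin{equation}\label{eq:order}
b-\rho a=O(z^J)\qquad\text{as } z\to0\,.
\end{equation}
Indeed, otherwise some sequence with negligible errors would violate~\eqref{eq:order}. This condition involves only the first $J+|j|$ coefficients of $a$ and $b$, so a subsequential limit would violate it too. We fix this $R$.

\medskip\noindent
\underline{Step II:} \emph{A forbidden pattern.}
Take distinct members of $\cC$ as in~\eqref{eq:difference}. Either $a(0)\ne0$, or else $b(0)\neq0$ and~\eqref{eq:order} forces $a$ to vanish to order exactly $-j$ at $0$. In both cases $f\ne\tilde f$, and the first index $k$ at which their coefficients differ satisfies $k\le i+|j|$. Hence $k+j+d<i+J$, and the coefficients of $z^{k+j+d}$ in $g-\tilde g$ and $\rho(f-\tilde f)$ agree. Using subscripts for coefficients, we get
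\[
\big|(f_{k+d}-\tilde f_{k+d})+\rho_d(f_k-\tilde f_k)\big|\le2\,.
\]
So a member of $\cC$ is determined by $f$, and for given $[f]_k$ with $k<n-d$ the pair $(f_k,f_{k+d})$ cannot take both of the values $\pm(\operatorname{sgn}\rho_d,1)$. We may therefore assign to each prefix $[f]_k$ a pair of signs $(x_k,y_k)$ which does not occur in $\cC$ as $(f_k,f_{k+d})$ after that prefix.

\medskip\noindent
\underline{Step III:} \emph{Counting.}
Generate random signs $f_0,\ldots,f_{n-1}$ in order, as follows. Call $k<n-d$ \emph{active} if $f_k=x_k$. In that case call $k+d$ \emph{forced}, and set $f_{k+d}=-y_k$. At an index $k$ which is not forced, choose $f_k=x_k$ with probability $\varphi^{-2}$ and $f_k=-x_k$ with probability $\varphi^{-1}$, where $x_k=1$ for $k\ge n-d$. There are as many active indices as forced ones. So each $f$ occurring in $\cC$ is produced with probability at least
\[
\varphi^{-(\#\text{unforced}+\#\text{active}+d)}=\varphi^{-n-d}\,.
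\]
Hence $\#\cC\le\varphi^{n+d}$, as required.
\end{proof}

\section{Few common roots}\label{sec:common}
\noindent
We now let the parameter move with the series. The goal of this section is the following bound.

\begin{lemma}\label{lemma:common}
Let $\frac12<r<2^{-1/2}$. The set of generic $\alpha$ with $|\alpha|\le r$ at which two Littlewood series $P\ne\pm G$ vanish has Hausdorff dimension at most
\[
\frac{\log\max\{\varphi,4r^2\}}{\log(1/r)}=\max\big\{s(r)\log_2\varphi,\ 2s(r)-2\big\}\,.
\]
\end{lemma}

\noindent
We need two simple claims. The first is from~\cite{BBBP}, and we recall its proof.

\begin{claim}\label{claim:simple}
A non-real root $\alpha$ of $P\in\cL_\infty$ with $|\alpha|\le2^{-1/2}$ is simple.
\end{claim}
\begin{proof}
Otherwise $\alpha$ and $\bar\alpha$ are both multiple roots. Jensen's formula and Parseval's identity on the circle $|z|^2=\frac45$ then give $(8/5)^4\le\sum_{k\ge0}(4/5)^k=5$, which is false.
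\end{proof}

\begin{claim}\label{claim:cover}
Let $\mathcal H$ be a family of non-zero power series with uniformly bounded coefficients, and suppose that $[H]_n$ takes at most $N_n$ values on $\mathcal H$. If $\Lambda\ge1$ and $\liminf N_n^{1/n}\le\Lambda$, then the roots of members of $\mathcal H$ in $\{\frac12\le|z|\le r\}$, where $r<1$, form a set of dimension at most $\log\Lambda/\log(1/r)$. The hypothesis on $N_n$ holds if, for all large $n$,
\begin{equation}\label{eq:growth}
N_{n+\ell}\le C\Lambda^\ell N_n\,,\qquad \ell=\lfloor n/2\rfloor\,.
\end{equation}
\end{claim}
\begin{proof}
Divide the pairs $(H,\alpha)$ with $H(\alpha)=0$ into countably many classes. In each class the multiplicity $m$ is fixed, $|H^{(m)}(\alpha)|\ge\kappa$ for a fixed $\kappa>0$, and $\alpha$ lies in a fixed disk so small that every $H^{(m)}$ oscillates by at most $\kappa/2$ on it. If $(H,\alpha)$ and $(H_*,\alpha_*)$ are in the same class and $[H]_n=[H_*]_n$, then
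\begin{equation}\label{eq:locate}
|\alpha-\alpha_*|\le\frac2\kappa\big|H^{(m-1)}(\alpha_*)\big|=\frac2\kappa\big|(H-H_*)^{(m-1)}(\alpha_*)\big|\le Cn^{m-1}|\alpha_*|^n\,.
\end{equation}
The roots in a class are thus covered by $N_n$ disks of radius $Cn^{m-1}r^n$, which gives the dimension bound. For the last assertion, iterate~\eqref{eq:growth}; reaching length $n$ takes $O(\log n)$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:common}]
Fix $\Lambda>\max\{\varphi,4r^2\}$. For a triple $(P,G,\alpha)$ as in the statement, the ratio $c=G'(\alpha)/P'(\alpha)$ is finite and non-zero by Claim~\ref{claim:simple}. We divide the triples into countably many classes and verify~\eqref{eq:growth} in each. The lemma then follows from Claim~\ref{claim:cover}, as $\Lambda$ is arbitrary. Throughout, $\ell=\lfloor n/2\rfloor$.

\medskip\noindent
\underline{Case I:} $c\ne\pm\alpha^j$ for all $j\in\Z$. A class is specified by a branch for $(P,\alpha)$, a branch for $(G,\alpha)$, and an integer $M$ such that the count in Lemma~\ref{lemma:two} for $(\alpha,c)$ is at most $M\Lambda^n$ for all $n$ and $x$. Let $N_n$ be the number of pairs $([P]_n,[G]_n)$ in the class.

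Fix one such pair of prefixes, and a member $(P_*,G_*,\alpha_*)$ of the class having them, with ratio $c_*$. Let $(P,G,\alpha)$ be any member with the same prefixes. By~\eqref{eq:close} and~\eqref{eq:newton}, both $P(\alpha_*)/P_*'(\alpha_*)$ and $G(\alpha_*)/G_*'(\alpha_*)$ equal $\alpha_*-\alpha+O(n|\alpha_*|^{2n})$. Subtracting eliminates $\alpha$:
\[
|G(\alpha_*)-c_*P(\alpha_*)|\le Cn|\alpha_*|^{2n}\le C|\alpha_*|^{n+\ell}\,.
\]
Write $[P]_{n+\ell}=[P_*]_n+z^nf$ and $[G]_{n+\ell}=[G_*]_n+z^ng$, with $f,g\in\cL_{\ell-1}$. Since $c_*$ is bounded on the class, $g(\alpha_*)-c_*f(\alpha_*)$ lies in a disk of radius $C|\alpha_*|^\ell$ which depends only on the starred data. This leaves at most $CM\Lambda^\ell$ choices of $(f,g)$, proving~\eqref{eq:growth}.

\medskip\noindent
\underline{Case II:} $c=\pm\alpha^j$. Exchanging $P$ and $G$ if needed, assume $j\ge0$. The series $H=G\mp z^jP$ satisfies $H(\alpha)=H'(\alpha)=0$. It is not identically zero, since $H(0)\neq0$ if $j>0$, and $G\ne\pm P$. Its coefficients of index at least $j$ lie in $\{-2,0,2\}$.

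Take the classes of pairs $(H,\alpha)$ from the proof of Claim~\ref{claim:cover}. Refine them by fixing $j$, and an integer $M$ such that the sum in Lemma~\ref{lemma:one}(ii) with $u=1$ is at most $M\Lambda^n$ for all $n$ and $x$. Such an $M$ exists because $\max\{1,3r^2\}<\Lambda$. Let $N_n$ count the prefixes $[H]_n$ in a class. If $(H,\alpha)$ and $(H_*,\alpha_*)$ are in the class and $[H]_n=[H_*]_n$, then the multiple root and~\eqref{eq:locate} give
\[
|H(\alpha_*)|\le C|\alpha-\alpha_*|^2\le C|\alpha_*|^{n+\ell}\,.
\]
For $n\ge j$ we have $[H]_{n+\ell}=[H_*]_n+2z^nh$ with $h\in\cB_\ell$, and $h(\alpha_*)$ lies in a given disk of radius $C|\alpha_*|^\ell$. There are at most $CM\Lambda^\ell$ such $h$, so~\eqref{eq:growth} holds again.
\end{proof}

\section{Absolute continuity and dimension}\label{sec:measure}
\noindent
If $F$ has a root in $\D(\alpha,t)$, then $|F(\alpha)|<Ct$. As the number of roots in a compact set is bounded, for $\alpha$ in a compact subset of $\D$ and small $t$ we have
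\begin{equation}\label{eq:ball}
\mu(\D(\alpha,t))\le C\nu_\alpha(\D(0,Ct))\,.
\end{equation}

\begin{lemma}\label{lemma:null}
Almost surely every non-real root of $F$ is generic. Moreover, a set $A\subset\cZ_\infty\setminus\R$ is $\mu$-null if $\dimH A<\inf_{\alpha\in A}\min\{2,s(\alpha)\}$.
\end{lemma}
\begin{proof}
Let $\frac12\le|\alpha|\le r<1$ and choose $k$ with $r^k\le\frac13$. The $2^n$ sums $\sum_{i<n}\pm\alpha^{ki}$ are $2^{-kn}$-separated. Conditioning on the other signs gives $\nu_\alpha(\D(0,t))\le Ct^{1/k}$. By~\eqref{eq:ball}, sets of dimension zero are $\mu$-null.

The points violating (G1) lie on countably many lines. In view of Lemma~\ref{lemma:generic} and the simplicity of the roots of $F$, the first assertion reduces to the following: for a line $\Gamma$ and a branch with $B\cap\R=\emptyset$, the set $S=\{P\in\Omega:\beta(P)\in\Gamma\}$ has probability zero. Let $\sigma_n$ flip the coefficient of $z^n$. Approximating $S$ by finite unions of cylinders shows that $\P(S\triangle\sigma_nS)\to0$. So if $\P(S)>0$, then for every large $n$ there is $P\in S$ with $\sigma_nP,\sigma_{n+1}P\in S$. By~\eqref{eq:newton},
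\[
\frac{\beta(\sigma_{n+1}P)-\beta(P)}{\beta(\sigma_nP)-\beta(P)}=\pm\beta(P)+o(1)\,,
\]
uniformly in $P$. The left side is real, while $B$ is at positive distance from $\R$. This is a contradiction.

For the second assertion we may now assume that $A$ consists of generic points. Choose $d$ strictly between the two sides of the assumed inequality. By~\eqref{eq:ball} and Lemma~\ref{lemma:one}(i), $A$ is the union over $M\in\N$ of the sets of $\alpha\in A$ with $\mu(\D(\alpha,t))\le t^d$ for all $t<1/M$. Each of these has zero $d$-dimensional Hausdorff measure, and so is $\mu$-null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Claim~\ref{claim:cover} with $N_n=2^n$ gives $\dimH(\cZ_\infty\cap\{|z|\le r\})\le s(r)$. This proves singularity and the upper bound on the local dimension. Every disk centered in $\cZ_\infty$ has positive $\mu$-measure, so the lower bound follows from Lemma~\ref{lemma:null}. The same lemma shows that the non-real part of the circle $|z|=2^{-1/2}$ is $\mu$-null.

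We turn to absolute continuity. Fix a branch whose disk $B$ is so small that $r_+^2<r_-$, where $r_+$ and $r_-$ are the largest and smallest moduli in $B$. Fix $M\in\N$, put $\gamma=1/M$, and let
\[
A=\Big\{\alpha\in B\,:\,\int_\C|\widehat{\nu_\alpha}(\xi)|^2(1+|\xi|)^{2\gamma}\,{\rm d}\xi\le M\Big\}\,,\qquad \Omega_\infty=\{P\in\Omega\,:\,\beta(P)\in A\}\,.
\]
Both sets are closed, by Fatou's lemma and the continuity of $\beta$. By Lemmas~\ref{lemma:null} and~\ref{lemma:one}(iii), almost surely every non-real root of $F$ with modulus above $2^{-1/2}$ equals $\beta(F)$, with $F\in\Omega_\infty$, for one of these countably many choices. It therefore suffices to show that the image $\mu_\infty$ of $\P|_{\Omega_\infty}$ under $\beta$ is absolutely continuous. Writing $\|\cdot\|$ for total variation, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:translate}
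\|\nu_\alpha*\delta_x-\nu_\alpha\|\le C|x|^\gamma\qquad\text{for all }\alpha\in A,\ x\in\C\,.
\end{equation}

For large $n$, let $\Omega_n\subset\Omega$ consist of the series which share their first $n$ coefficients with a member of $\Omega_\infty$. These sets decrease to $\Omega_\infty$. For each such prefix choose a member $P_*\in\Omega_\infty$ having it, put $\alpha_*=\beta(P_*)$, and for $P$ with this prefix define
\[
\beta_n(P)=\alpha_*-\frac{P(\alpha_*)}{P_*'(\alpha_*)}\,.
\]
By~\eqref{eq:close} and~\eqref{eq:newton}, $|\beta_n-\beta|\le Cnr_+^{2n}$ on $\Omega_n$. So the image $\mu_n$ of $\P|_{\Omega_n}$ under $\beta_n$ converges weakly to $\mu_\infty$. Conditioning on the prefix shows that $\mu_n$ is a mixture of similar copies of measures $\nu_{\alpha_*}$ with $\alpha_*\in A$, each scaled by a factor at least $C^{-1}r_-^n$. In particular $\mu_n$ is absolutely continuous.

Choose $t\in(r_+^2,r_-)$, and let $\psi_n$ be a fixed smooth, compactly supported probability density rescaled to width $t^n$. By~\eqref{eq:translate},
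\[
\|\mu_n-\mu_n*\psi_n\|+\|\mu_{n+1}-\mu_{n+1}*\psi_n\|\le C(t/r_-)^{\gamma n}\,.
\]
Since $|\beta_n-\beta_{n+1}|\le Cnr_+^{2n}$ on $\Omega_{n+1}$, we also have
\[
\|(\mu_n-\mu_{n+1})*\psi_n\|\le\P(\Omega_n\setminus\Omega_{n+1})+Cn(r_+^2/t)^n\,.
\]
All these bounds are summable in $n$. Hence $\mu_n$ converges in total variation, and its limit $\mu_\infty$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\{|z|<2^{-1/2}\}$, let $\cE$ consist of the points of $\cZ_\infty$ which are not generic or are roots of two members of $\cL^+_\infty$. In $\{|z|\ge2^{-1/2}\}$, let it be the null set of Lemma~\ref{lemma:density}. Then (ii) holds, and (i) follows from Claim~\ref{claim:simple} and Lemma~\ref{lemma:unique}. By Lemma~\ref{lemma:generic} the non-generic points form a set of dimension $1$, so Lemma~\ref{lemma:common} gives~\eqref{eq:exceptional}. In particular $\cE$ has zero area.

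It remains to see that $\cE\setminus\R$ is $\mu$-null. In $\{|z|\ge2^{-1/2}\}$ this follows from Theorem~\ref{thm:measure}. By continuity, $\{\frac12<|z|<2^{-1/2}\}$ is a countable union of annuli $\{r'\le|z|\le r\}$ for which the maximum in~\eqref{eq:exceptional} is less than $s(r')$, and Lemma~\ref{lemma:null} applies in each. Finally, a root of modulus $\frac12$ forces equality in the triangle inequality, and so is real.
\end{proof}

\section{Point process convergence}\label{sec:process}
\noindent
Theorem~\ref{thm:main} keeps the series which leave $F$ early away from a root of $F$. The next lemma deals with those which leave it late.

\begin{lemma}\label{lemma:late}
Almost surely, the following holds for every non-real root $\alpha$ of $F$ with $|\alpha|<2^{-1/2}$ and all large $k$. If the coefficients of $G\in\cL_\infty$ and $F$ first differ at index $k$, then $|G(\alpha)|>|\alpha|^{3k/2}$.
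\end{lemma}
\begin{proof}
First fix a generic $\alpha$ with $|\alpha|<2^{-1/2}$, and let
\[
E_\ell(\alpha)=\big\{f\in\cL_\infty\,:\,|f(\alpha)-g(\alpha)|\le3|\alpha|^\ell\text{ for some } g\in\cL_\infty\text{ with } g(0)\ne f(0)\big\}\,.
\]
For such $f$ and $g$, the polynomial $h=\frac12[f-g]_\ell\in\cB_\ell$ has $h(0)\ne0$ and $|h(\alpha)|\le C|\alpha|^\ell$. By (G3), $\|h\|_0>\delta\ell$ when $\ell$ is large. The coefficients of $f$ agree with the non-zero coefficients of $h$, which for a given $h$ has probability $2^{-\|h\|_0}$. Choose $u\in(\frac12,1)$ with $(1+2u)|\alpha|^2\le1$. Summing over $h$ and using Lemma~\ref{lemma:one}(ii), we get
\begin{equation}\label{eq:overlap}
\P(E_\ell(\alpha))\le(2u)^{-\delta\ell}\sum_hu^{\|h\|_0}\le(2u)^{-\delta\ell}e^{o(\ell)}\,.
\end{equation}

Now fix a branch and $M\in\N$, and let $A$ be the set of $\alpha\in B$ with $\P(E_\ell(\alpha))\le Me^{-\ell/M}$ for all $\ell$. By~\eqref{eq:overlap} and Lemma~\ref{lemma:null}, it suffices to treat the root $\alpha=\beta(F)$ when $F\in\Omega$ and $\beta(F)\in A$. For each prefix of length $k$ which has an extension $P_*\in\Omega$ with $\alpha_*=\beta(P_*)\in A$, choose one such extension.

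Suppose that the conclusion fails at $k$. Write $F=[F]_k+z^kf$ and $G=[F]_k+z^kg$, and put $\ell=\lfloor k/2\rfloor$. Then $|f(\alpha)-g(\alpha)|\le|\alpha|^\ell$. Since $|\alpha-\alpha_*|\le C|\alpha_*|^k$ by~\eqref{eq:close}, for large $k$ we have $f\in E_\ell(\alpha_*)$. But $\alpha_*$ is a function of $[F]_k$, which is independent of $f$. So this event has probability at most $Me^{-\ell/M}$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Write $A_n\approx A_n'$ if $\dist(\cdot,A_n)-\dist(\cdot,A_n')\to0$ pointwise. Let
\[
k=\lceil3n/5\rceil\,,\qquad m=n+1-k\,,\qquad\eta^{(n)}_i=\eps_{n+1-i}\quad(1\le i\le m)\,.
\]
Fix a typical $F$ and a non-real root $\alpha$. This root is simple, and $|\alpha|\ne2^{-1/2}$. Take a branch through it, and put $\alpha_n=\beta(F_n)$ and $T_n=T_{n,\alpha_n}$. By~\eqref{eq:close}, $\alpha_n-\alpha=O(|\alpha|^n)$, and so $(\alpha_n/\alpha)^{n+1}\to1$. For $G\in\cL_\infty$ let $G_N$ be its degree $N$ prefix, with $G_\infty=G$.

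\medskip\noindent
\underline{Case I:} $|\alpha|>2^{-1/2}$. By Theorem~\ref{thm:measure} and the countability of branches, almost surely $\alpha$ is a Lebesgue density point of the compact set $\beta(\Omega)$. Hence $T_n(\beta(\Omega))\approx\C$. If $G\in\Omega$ and $\beta(G)-\alpha=O(|\alpha|^n)$, then~\eqref{eq:close} gives
\[
|\beta(G_N)-\beta(G)|\le C|\beta(G)|^N=o(|\alpha|^n)\,.
\]
Therefore $T_n(\cZ_N)\approx\C$.

\medskip\noindent
\underline{Case II:} $|\alpha|<2^{-1/2}$. Let $z\in\cZ_N$ with $T_n(z)=O(1)$. Then $z$ is a root of $G_N$ for some $G\in\cL_\infty$ with $G(0)=F(0)$, and $G(\alpha)=O(|\alpha|^n)$. By Theorem~\ref{thm:main}(i) and compactness, the first index at which $G$ differs from $F$ tends to infinity with $n$. By Lemma~\ref{lemma:late} it is then at least $2n/3-O(1)$. So for large $n$ we have $[G]_k=[F]_k$ and $z=\beta(G_N)$.

Now let $G=[F]_k+z^kg$ with $g\in\cL_\infty$ arbitrary. As $g$ varies, the quantity
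\[
\frac{F_n(\alpha)-G(\alpha)}{\alpha^{n+1}}=\sum_{i=1}^m\eta^{(n)}_i\alpha^{-i}-\alpha^{-m}g(\alpha)
\]
runs over $D_{\alpha,m}(\eta^{(n)})\supset D_\alpha$. It is $O(1)$ exactly when $G(\alpha)=O(|\alpha|^n)$. In that case~\eqref{eq:newton}, applied to $G_N$ and to $F_n$, gives
\[
T_n(\beta(G_N))=\frac{F_n(\alpha)-G(\alpha)}{\alpha^{n+1}F'(\alpha)}+o(1)\,.
\]
Together, the last two paragraphs show that $T_n(\cZ_N)\approx F'(\alpha)^{-1}D_{\alpha,m}(\eta^{(n)})$.

To remove the dependence between $\alpha$ and $\eta^{(n)}$, let $\widetilde F$ be an independent copy of $F$, and put $F_*=[F]_k+z^k\widetilde F$ and $\alpha_*=\beta(F_*)$. Then $|\alpha_*-\alpha|\le C|\alpha|^k$ and $F_*'(\alpha_*)\to F'(\alpha)$. Replacing $\alpha$ by $\alpha_*$ moves each point of $D_{\alpha,m}(\eta^{(n)})$ by at most $Cm|\alpha|^{k-m}$, which tends to $0$. Thus
\[
T_n(\cZ_N)\approx F_*'(\alpha_*)^{-1}D_{\alpha_*,m}(\eta^{(n)})\,.
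\]

\medskip
We now combine the two cases. Let $\Phi$ be continuous with compact support in $(\D\setminus\R)\times\CL(\C)$. Passing to subsequences shows that $\Phi(z_n,A_n)-\Phi(z_n',A_n')\to0$ whenever $z_n,z_n'\to\alpha$ and $A_n\approx A_n'$. Define $\Sigma_m(F,\eta)$ as the sum $\sum_{\alpha\in\cZ(F)\setminus\R}\Phi(\alpha,\widehat{\mathcal D}_\alpha)$, with the closed union in the definition of $\widehat{\mathcal D}_\alpha$ replaced by $D_{\alpha,m}(\eta)$. By Hurwitz's theorem, for large $n$ the roots of $F_n$ and $F_*$ seen by $\Phi$ are among the points $\alpha_n$ and $\alpha_*$ attached to finitely many non-real roots $\alpha$ of $F$. Hence, almost surely,
\[
\sum_{\xi\in\cZ(F_n)\setminus\R}\Phi\big(\xi,\overline{T_{n,\xi}(\cZ_N)}\big)-\Sigma_m(F_*,\eta^{(n)})\longrightarrow0\,.
\]
The signs $\eta^{(n)}$ are $\eps_n,\ldots,\eps_k$, and these are independent of $F_*$. So $\Sigma_m(F_*,\eta^{(n)})$ has the same law as $\Sigma_m(F,\eta)$. An increasing sequence of closed sets converges to the closure of its union, so $\Sigma_m(F,\eta)$ converges almost surely to $\sum_{\alpha\in\cZ(F)\setminus\R}\Phi(\alpha,\widehat{\mathcal D}_\alpha)$. This gives convergence in distribution for every $\Phi$, which proves the theorem.
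\end{proof}

\begin{remark*}
Let $\alpha$ be generic with $|\alpha|<2^{-1/2}$, and consider the uniformly distributed series $f=-\sum_{i=1}^m\eta_iz^{m-i}+z^m\widetilde F$. Every point of $D_{\alpha,m}(\eta)\setminus D_{\alpha,m-1}(\eta)$ has the form $\alpha^{-m}(g-f)(\alpha)+\widetilde F(\alpha)$ with $g\in\cL_\infty$ and $g(0)\ne f(0)$. Unless $f\in E_{\lfloor m/2\rfloor}(\alpha)$, all these points have modulus at least $|\alpha|^{-m/2}-C$. By~\eqref{eq:overlap} and the Borel--Cantelli lemma, almost surely the sets $D_{\alpha,m}(\eta)$ stabilize on every bounded set. Since $\eta$ is independent of $F$, the limit $\widehat{\mathcal D}_\alpha$ at a non-real root with $|\alpha|<2^{-1/2}$ is almost surely a locally finite union of translates of $F'(\alpha)^{-1}D_\alpha$. In particular it has zero area.
\end{remark*}

\end{document}
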